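\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\UK}{U_{\mathrm{KdV}}}
\newcommand{\LL}{\mathcal L}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Validity of the KdV equation for internal waves]{Validity of the KdV equation for interfacial internal waves over currents and variable bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider long waves on the interface between two fluid layers with sheared currents, Coriolis force and a slowly varying bottom. Without surface tension the governing equations are ill-posed in Sobolev spaces, and the variable-coefficient KdV equation for these waves has been derived only formally. We prove that it is valid. For every localised analytic profile and every prescribed distance on the KdV scale, the full nonlinear system has a solution over that distance once the amplitude parameter $\e$ is small. This solution agrees with the KdV solution up to a relative error $O(\e^{1/2})$, or $O(\e)$ for profiles of zero mass. The depth may change by an amount of order one. As an application we obtain a soliton fission law, with vorticity, for the full system.
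\end{abstract}
\maketitle

\section{Introduction}

An internal wave which travels over a changing seabed is reshaped by nonlinearity, dispersion and shoaling at the same time. The standard model for this process is a KdV equation with variable coefficients. It was derived for surface waves by Johnson \cite{Jo}, for internal waves by Djordjevi\'c and Redekopp \cite{DR}, and for stratified shear flows by Grimshaw \cite{Gr}. Ivanov, Martin and Todorov \cite{IMT} obtained it from a Hamiltonian description of two layers with currents and Coriolis force, for bottom variations of relative size at most $\e^{1/3}$. Later work includes a free surface \cite{FLG}, intermediate depth \cite{II} and quadratic current profiles \cite{CI}. All these derivations are formal.

For a single layer there is a rigorous theory \cite{Cr,KN,SW}, with extensions to some regimes of uneven bottom \cite{Ch,Is}. Two layers present an additional obstacle. The wave creates a jump of tangential velocity, and the resulting Kelvin--Helmholtz instability makes the equations ill-posed in Sobolev spaces \cite{ITT,KL}. Accordingly, the known results establish consistency \cite{BLS}, or assume that a bounded solution of the full system exists \cite{Du,DI}. The closest unconditional result is due to Lannes \cite{La}, who adds surface tension and treats irrotational layers over a flat bed. Analytic data give local existence for vortex sheets \cite{SSBF}. However, a strip of analyticity which shrinks at a rate proportional to the amplitude, as in \cite{ABZ} for one layer, is used up after a limited distance on the KdV scale. Processes such as soliton fission need arbitrarily long distances.

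In this paper we prove that the KdV equation of \cite{IMT} approximates exact solutions over any prescribed distance on the KdV scale. We use no surface tension, and the existence of the exact solution is part of the conclusion. Neither the KdV profile nor the total change of depth has to be small. To our knowledge the result is new even for two irrotational layers over a flat bed.

The proof rests on the fact that unstable short waves drift with the current, so the long wave overtakes them and shears them only briefly. This convective behaviour is familiar from the physics of internal solitary waves \cite{CV}. We exploit it by letting the strip of analyticity be slightly wider ahead of the wave than behind it. Strips of variable width were used for the Muskat problem in \cite{CCFG}. We also use Kato's smoothing weight \cite{Ka}, symbols of Dirichlet--Neumann operators which retain the bottom as in \cite{La}, and Newton's method in a scale of analytic spaces \cite{Ni}.

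Section 2 contains the governing equations and Section 3 the main theorem. In Section 4 we expand the Dirichlet--Neumann operators and construct an approximate solution. Section 5 proves the central linear estimate, and Section 6 completes the proof. Fission is treated in Section 7. The appendices deal with the elliptic problem and with the KdV equation itself.

\section{Equations of motion}

The lower layer has index $j=0$ and the upper layer has index $j=1$. The densities are $\rho_0>\rho_1\ge0$, the vorticities $\gamma_j$ are constant, and $\omega$ is the rotation rate of the Earth. The variables $x,t$ are the physical ones multiplied by a small parameter $\delta$. We put
\[
\e=\delta^2,\qquad X=\e x,\qquad \dd=\delta\partial_x .
\]
The interface is $y=\eta(x,t)$, the rigid lid is $y=h_1$, and the bottom is $y=-h_0$ with $h_0=b(X)$.

The velocity on side $j$ of the interface is $(\kappa+\gamma_jy+\psi_{j,y},\,-\dd\psi_j)$, where $\kappa$ is constant. The function $\psi_j$ solves $\psi_{j,yy}+\dd^2\psi_j=0$ in its layer and vanishes on the rigid wall. The total stream function is continuous across the interface. We write its value there as $q+\kappa\eta$, so that
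\begin{equation}\label{kin}
\psi_j|_{y=\eta}=q-\tfrac12\gamma_j\eta^2,\qquad \eta_t+(q+\kappa\eta)_x=0 .
\end{equation}

For the domain $-h<y<\eta$, let $\psi$ solve $\psi_{yy}+\dd^2\psi=0$ with $\psi|_{y=-h}=0$ and $\psi|_{y=\eta}=f$. The Dirichlet--Neumann operator is
\[
\mathcal G[h,\eta]f=(\psi_y-\dd\eta\,\dd\psi)|_{y=\eta},
\]
and we put $\mathcal G_j=\mathcal G[h_j,(-1)^j\eta]$. Let $\varphi_j$ be the potential conjugate to $\psi_j$, and $\Phi_j$ its trace on the interface. Then $u_j:=\dd\Phi_j=(-1)^j\mathcal G_j(q-\frac12\gamma_j\eta^2)$. The momentum variable is
\begin{equation}\label{uq}
u=\rho_0u_0-\rho_1u_1=\mathcal Mq-\tfrac12\sum_j\rho_j\gamma_j\mathcal G_j(\eta^2),\qquad \mathcal M=\rho_0\mathcal G_0+\rho_1\mathcal G_1 .
\end{equation}
This relation determines $q$ from $U=(\eta,u)^T$. By \eqref{kin}, the velocity at the interface is $(\kappa+W_j,Z_j)$ with
\[
W_j=\frac{u_j+\gamma_j\eta+\dd\eta\,\dd q}{1+(\dd\eta)^2},\qquad Z_j=W_j\dd\eta-\dd q .
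\]

Continuity of the pressure means that
\[
\sum_j(-1)^j\rho_j\Big[\delta\varphi_{j,t}+\tfrac12(\kappa+W_j)^2+\tfrac12Z_j^2-(\gamma_j+2\omega)(q+\kappa\eta)+g\eta\Big]
\]
is constant along the interface. We insert $\delta\varphi_{j,t}=\delta\Phi_{j,t}+Z_j\dd(q+\kappa\eta)$ and differentiate in $x$. Together with \eqref{kin} this gives the full system
\begin{equation}\label{full}
U_t+\partial_x\big(\kappa U+F(U)\big)=0,\qquad F(U)=\begin{pmatrix}q\\ g'\eta-\Gamma q+\mathcal N\end{pmatrix},
\end{equation}
where
\begin{gather*}
\mathcal N=\tfrac12\sum_j(-1)^j\rho_j\big[(1+(\dd\eta)^2)W_j^2-(\dd q)^2\big],\\
g'=(\rho_0-\rho_1)(g-2\omega\kappa),\qquad \Gamma=\rho_0\gamma_0-\rho_1\gamma_1+2\omega(\rho_0-\rho_1).
\end{gather*}

\begin{rem}\label{model}
System \eqref{full} is the Hamiltonian system of \cite[Section 3]{IMT} before any expansion, written with stream functions. It is exactly the two-layer Euler system when $\gamma_0=\kappa=0$, for arbitrary $b$, $\gamma_1$ and $\omega$. It is also exact when the bed is flat and the linear current extends down to it. In the other cases it contains the modelling assumption of \cite{IMT} that the wave remains potential in the deep layer where the current decays to zero.
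\end{rem}

\section{The long wave approximation}

At constant depth $b$, linear waves with physical wave number $\zeta$ have speeds $\kappa+s_\pm(b,\zeta)$. Here $s_-<0<s_+$ are the roots of
\begin{equation}\label{disp}
s^2+\Gamma\alpha s=g'\alpha,\qquad \alpha(b,\zeta)=\frac1{\rho_0\zeta\coth b\zeta+\rho_1\zeta\coth h_1\zeta}.
\end{equation}
We write $s=s_+(b(X),0)$ and $c(X)=\kappa+s$, and make the following assumption.

\medskip
\noindent\textbf{(H)} \emph{We have $g'>0$. The real function $b$ extends boundedly and holomorphically to a strip around $\mathbb R$. Moreover, $\inf b>0$ and $\inf c>0$.}
\medskip

The long wave coefficients are
\begin{gather*}
\alpha_1=\frac{bh_1}{\rho_1b+\rho_0h_1},\qquad \alpha_2=\frac{\alpha_1^2}{3}(\rho_0b+\rho_1h_1),\qquad \alpha_3=\alpha_1^2\Big(\frac{\rho_0}{b^2}-\frac{\rho_1}{h_1^2}\Big),\\
\alpha_4=\alpha_1\Big(\frac{\rho_0\gamma_0}{b}+\frac{\rho_1\gamma_1}{h_1}\Big),\qquad \alpha_6=\rho_0\gamma_0^2-\rho_1\gamma_1^2,\\
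\Delta=2s+\Gamma\alpha_1>0,\qquad \Pi=3\frac{\alpha_3}{\alpha_1}s^2+3\alpha_4s+\alpha_1\alpha_6 .
\end{gather*}
The KdV equation of \cite{IMT} is
\begin{equation}\label{kdv}
c^2\Delta A_X+\Big(c^2c_X-\kappa cs\frac{\alpha_{1,X}}{\alpha_1}\Big)A+\frac{\alpha_2s^2}{\alpha_1c^2}A_{\theta\theta\theta}+\Pi AA_\theta=0,\qquad A(0,\theta)=A_0(\theta).
\end{equation}

Its integrating factor can be found explicitly. From \eqref{disp} we have $\Delta c_X=s^2\alpha_{1,X}/\alpha_1$ and $\frac1\Delta=\frac1{2s}-\frac{\Gamma}{2(2g'-\Gamma s)}$. The ratio of the coefficients of $A$ and $A_X$ is therefore $(\frac1\Delta-\frac1s+\frac1c)c_X=I_X/I$, where
\begin{equation}\label{I}
I=c\sqrt{2g'/s-\Gamma}=c\sqrt{\Delta/\alpha_1}.
\end{equation}
Thus $E=IA$ solves
\begin{equation}\label{E}
E_\tau+E_{\theta\theta\theta}+aEE_\theta=0,\qquad \tau=\int_0^X\frac{\alpha_2s^2}{\alpha_1c^4\Delta}\,dX',\qquad a=\frac{\alpha_1c^2\Pi}{\alpha_2s^2I}.
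\end{equation}
In particular, $I\int A\,d\theta$ and $I^2\int A^2d\theta$ are constant. The second law is the conservation of wave action flux, cf.\ \cite{Gr}.

Let $\jb k=(1+k^2)^{1/2}$. We denote by $H^r_\sigma$ the space of functions holomorphic in the strip of half-width $\sigma$ for which
\[
\|f\|_{\sigma,r}^2=\int\cosh(2\sigma k)\jb k^{2r}|\hat f(k)|^2dk=\tfrac12\sum_\pm\|f(\cdot\pm i\sigma)\|_{H^r}^2
\]
is finite. For $0<\sigma'<\sigma\le1$ and $n\ge0$,
\begin{equation}\label{cauchy}
\|f\|_{\sigma',r+n}\le C(\sigma-\sigma')^{-n}\|f\|_{\sigma,r}.
\end{equation}

Let $A_0\in\mathcal S(\mathbb R)\cap H^0_{\sigma_0}$ be real, with $\sigma_0>0$, and put $m_0=\int A_0\,d\theta$. Solitons of any height are allowed. By Appendix B the solution $A$ exists for all $X\ge0$. Define
\[
\theta(x,t)=\int_0^x\frac{dx'}{c(\e x')}-t .
\]
Let $x_0(t)$ be the point at which $\theta=0$, and put $X_0=\e x_0$. The value $X_0=L$ is reached at time $t_L=\e^{-1}\int_0^LdX/c$. The KdV approximation is
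\[
\UK(x,t)=\e A\big(X_0(t),\theta(x,t)\big)\,\mathbf e(X),\qquad \mathbf e=(1,s/\alpha_1)^T .
\]

\begin{thm}\label{main}
Assume {\rm(H)}, let $A_0$ be as above, and let $L>0$ be arbitrary. There are positive constants $\e_0,\sigma_1,C$ with the following property. Let $\e\le\e_0$, and let $R^{\rm in}$ be real with $\|R^{\rm in}\|_{\sigma_0,0}\le\e^{3/2}$. Then \eqref{full} has a unique solution $U\in C^1([0,t_L];H^0_{\sigma_1})$ with $U(0)=\UK(0)+R^{\rm in}$, and
\begin{equation}\label{err}
\sup_{0\le t\le t_L}\|U-\UK\|_{\sigma_1,0}\le C\mathfrak e,\qquad \mathfrak e:=\e^2+|m_0|\e^{3/2}+\|R^{\rm in}\|_{\sigma_0,0}.
\end{equation}
\end{thm}

The norm in \eqref{err} controls all Sobolev norms. Since $|X-X_0|\le C\e|\theta|$ and $\theta A_X$ is bounded, we also have
\[
|\eta(x,t)-\e A(\e x,\theta)|\le C\mathfrak e\qquad\text{for }0\le\e x\le L,\quad 0\le t\le t_L .
\]
This is the approximation in the form proposed in \cite{IMT}. The coefficient $\Pi$ may vanish or change sign along the path.

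\section{Expansion of the Dirichlet--Neumann operators}

\subsection{The moving frame}
Let
\[
\chi(z)=\tfrac12\arctan(z/2),\qquad w(z)=(4+z^2)^{-1/2},
\]
so that $\chi'=w^2$. For a constant $K\ge1$, to be fixed in Section 5, we introduce the coordinate $z$ by
\[
x=x_0(t)+z+K\e\int_0^z\chi,\qquad J=x_z=1+K\e\chi .
\]
A strip of constant width in $z$ corresponds to a region in $x$ which is wider ahead of the wave than behind it. With $s_0(t)=s(X_0(t))$, system \eqref{full} becomes
\begin{equation}\label{res}
\Res(U):=U_t+J^{-1}\partial_z\big(F(U)-s_0U\big)=0 .
\end{equation}
From now on $\sigma\le1$, and norms are taken in $z$ unless another variable is indicated.

Constants $C$ may depend on the physical parameters, $b$, $A_0$ and $L$. They do not depend on $\e$, $t$ or $\sigma$. They are also independent of $K$ and of a second parameter $\nu\in(0,1)$, provided that $\e$ is small in terms of $K$ and $\nu$. Constants $C'$ may depend on $K$ and $\nu$ as well.

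Put $D=-i\partial_z$ and $\Lambda=\jb{\delta D}$. Let $S^n$ be the class of symbols $\mathsf a(z,\zeta)$, holomorphic for $|\im z|<\sigma$, with $|\partial_z^i\partial_\zeta^l\mathsf a|\le C\jb\zeta^{n-l}$. We write $\Op(\mathsf a)=\mathsf a(z,\delta D)$. We denote by $O_n$ any operator $T$ such that $\Lambda^lT\Lambda^{-l-n}$ has norm at most $C$ on $H^r_\sigma$. Only a bounded range of $r$ and $l$ is needed, and hence only finitely many derivatives of the symbols. The integer $p$ is fixed and large enough for this purpose.

On each horizontal line, $\Op(\mathsf a)$ acts through the restriction of $\mathsf a$ to that line. The usual semiclassical calculus \cite{Zw} therefore applies. For $\mathsf a\in S^n$ and $\mathsf a'\in S^{n'}$,
\begin{equation}\label{calc}
\Op(\mathsf a)=O_n,\qquad \Op(\mathsf a)\Op(\mathsf a')=\Op(\mathsf a\mathsf a')+\delta O_{n+n'-1}.
\end{equation}
The remainder gains a factor $\mu$ if $\partial_z\mathsf a'\in\mu S^{n'}$. The bounds for $r\ne0$ follow from $[D,\Op(\mathsf a)]=-i\Op(\mathsf a_z)$, duality and interpolation.

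\subsection{The operators}
The following lemma is proved in Appendix A. It requires the slope of the bottom to be small, but not its total variation.

\begin{lem}\label{dn}
Let $\mu=K\e+\|\eta\|_{\sigma,p}$ be sufficiently small, where $\eta$ may be complex. Then $\mathcal G_j$ depends holomorphically on $\eta$, and
\begin{equation}\label{G}
\mathcal G_j=\Op(\mathsf g_j)+\mu\e\,O_0\jb D,\qquad \mathsf g_j=\frac\zeta J\coth\frac{(h_j+(-1)^j\eta)\zeta}{J}\in S^1 .
\end{equation}
\end{lem}

Since $\delta\jb D\le\Lambda$, the remainder in \eqref{G} is also $\mu\delta O_1$. The symbol $\mathsf m=\rho_0\mathsf g_0+\rho_1\mathsf g_1$ satisfies $|\mathsf m|\ge\jb\zeta/C$. Thus \eqref{calc} and a Neumann series give
\begin{equation}\label{Minv}
\mathcal M^{-1}=\Op(1/\mathsf m)+\mu\delta O_{-1}.
\end{equation}
Consequently $F$ is a bounded holomorphic map from a ball of fixed radius in $H^p_\sigma$ into $H^2_\sigma$. Cauchy's inequalities yield, for $U$ and $R$ in a smaller ball,
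\begin{equation}\label{quad}
\|F(U+R)-F(U)-F'(U)R\|_{\sigma,2}\le C\|R\|_{\sigma,p}^2 .
\end{equation}

Now let $\|U\|_{\sigma,p}\le C\e$. Expanding $\mathsf g_j$ in $\eta$ and $\zeta$, we obtain from \eqref{G}
\[
\Big\|\mathcal G_jf-\frac f{h_j}+(-1)^j\frac{\eta f}{h_j^2}+\frac{\e h_j}{3}f_{xx}\Big\|_{\sigma,r}\le C'\e^2\|f\|_{\sigma,r+4}.
\]
We substitute this in \eqref{uq} and use the boundedness of $\mathcal M^{-1}$. Up to errors of norm $C'\e^3$, we find $q=\alpha_1u+Q_1$ and $\mathcal N=Q_2$, where
\[
Q_1=\e\alpha_2u_{xx}+\alpha_3\eta u+\tfrac12\alpha_4\eta^2,\qquad Q_2=\tfrac12\alpha_3u^2+\alpha_4\eta u+\tfrac12\alpha_6\eta^2 .
\]
The formula for $\mathcal N$ uses the expansions, valid in $H^r_\sigma$,
\begin{equation}\label{WZ}
W_j=(-1)^j\alpha_1u/h_j+\gamma_j\eta+O(\e^2),\qquad Z_j=O(\e\delta).
\end{equation}
Hence
\begin{equation}\label{bous}
\|F(U)-M(\alpha_1)U-Q\|_{\sigma,2}\le C'\e^3,
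\end{equation}
where
\[
M(\alpha)=\begin{pmatrix}0&\alpha\\ g'&-\Gamma\alpha\end{pmatrix},\qquad Q=\begin{pmatrix}Q_1\\ Q_2-\Gamma Q_1\end{pmatrix}.
\]

\subsection{An approximate solution}

\begin{lem}\label{app}
There are $\sigma_*\in(0,1]$, independent of $K$ and $\e$, and a real function $U_0$ such that for $0\le t\le t_L$
\[
\|w^{-2}\UK\|_{\sigma_*,p}\le C\e,\quad \|U_0-\UK\|_{\sigma_*,p}\le C\mathfrak e,\quad \|\Res(U_0)\|_{\sigma_*,1}\le C'\e\mathfrak e .
\]
\end{lem}

\begin{proof}
By Appendix B there is $\sigma'>0$ such that $A$ and its derivatives, multiplied by any power of $\theta$, are bounded in $H^0_{\sigma'}$ in the variable $\theta$, uniformly for $0\le X\le L$.

The map $z\mapsto\theta$ is real on the real axis. Its derivative $J/c$ is bounded, with real part bounded below by a positive constant. Cauchy's formula gives
\[
\int\sup_{|y|\le\sigma'/2}|f^{(n)}(\theta+iy)|^2d\theta\le C\|f\|^2_{\sigma',0}.
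\]
Therefore $\|f\circ\theta\|_{\sigma_*,p}\le C\|f\|_{\sigma',0}$ if $\sigma_*$ is small. This proves the first bound.

The matrix $M(\alpha_1)$ has eigenvalues $s$ and $s-\Delta$, with eigenvectors $\mathbf e$ and $\mathbf e_-=(1,(s-\Delta)/\alpha_1)^T$. The row vector $\ell=(s+\Gamma\alpha_1,\alpha_1)$ satisfies $\ell\mathbf e=\Delta$ and $\ell\mathbf e_-=0$. Let $\mathsf Q(X,\theta)$ be $Q$ evaluated at $A\mathbf e$, with $\e\partial_x^2$ replaced by $c^{-2}\partial_\theta^2$. Put
\[
\mathcal R=\partial_X(cA\mathbf e)+c^{-1}\mathsf Q_\theta .
\]
Direct calculation gives
\[
\ell\mathsf Q=\frac{\alpha_2s^2}{\alpha_1c^2}A_{\theta\theta}+\frac\Pi2A^2,\qquad \ell\,(c\mathbf e)_X=cc_X-\kappa s\frac{\alpha_{1,X}}{\alpha_1}.
\]
Thus \eqref{kdv} says precisely that $c\,\ell\mathcal R=0$. It follows that $\mathcal R=(\Delta/c)G\mathbf e_-$ for a scalar function $G(X,\theta)$ with the same decay and analyticity as $A$.

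Because $I\int A\,d\theta$ is constant, $\int G\,d\theta$ is $m_0$ times a smooth function of $X$. Hence $|\hat G|+|\hat G_X|\le C(|m_0|+|k|)$. Let $B$ be the square integrable solution of $B_\theta-\e B=G$. By Plancherel's theorem in the variable $\theta$,
\[
\|B\|_{\sigma',0}+\|B_X\|_{\sigma',0}\le C(1+|m_0|\e^{-1/2})\le C\e^{-2}\mathfrak e .
\]
Then $U_0=\UK+\e^2B(X_0,\theta)\mathbf e_-(X)$ satisfies the second bound.

On functions of $(X_0,\theta)$ we have $\partial_x=c^{-1}\partial_\theta$ and, at fixed $x$, $\partial_t=-\partial_\theta+\e c(X_0)\partial_{X_0}$. We insert $U_0$ in \eqref{bous} and replace $B_\theta$ by $G+\e B$. In the terms of order $\e^2$, every coefficient multiplies a rapidly decaying function of $\theta$. Since $|X-X_0|\le C\e|z|$, these coefficients can be evaluated at $X_0$ at a cost $C\e^3$. The residual is then
\[
\e^2\big[\mathcal R-(\Delta/c)G\mathbf e_-\big]_{X=X_0}+O\big(\e^3(1+\|B\|_{\sigma',0}+\|B_X\|_{\sigma',0})\big).
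\]
The bracket vanishes, which proves the third bound.
\end{proof}

\section{The linearised equations}

Put $T=\e t_L$, which does not depend on $\e$. For a constant $\lambda>0$ we consider the radii
\begin{equation}\label{sig}
\sigma(t)=\vartheta\sigma_*e^{-\lambda\e t},\qquad \tfrac12\le\vartheta\le1,
\end{equation}
and we set $\nu=\frac12\sigma_*e^{-\lambda T}$. Thus $\sigma(t)\ge\nu$ on $[0,t_L]$. A real function $U$, continuous in time, is called \emph{admissible} if $\|U-\UK\|_{\sigma(t),p}\le\e^{5/4}$ on $[0,t_L]$.

\begin{prop}\label{lin}
There are $\lambda$ and $K$ such that the following holds for all small $\e$, all radii \eqref{sig} and all admissible $U$. For real $R(0)$ and $f$, the equation
\begin{equation}\label{lineq}
R_t+J^{-1}\partial_z\big(F'(U)R-s_0R\big)=f
\end{equation}
has a real solution on $[0,t_L]$ with
\[
\sup_t\|R\|_{\sigma(t),-1}\le C'\Big(\|R(0)\|_{\sigma(0),1}+\e^{-1}\sup_t\|f\|_{\sigma(t),1}\Big).
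\]
\end{prop}

The proof occupies the rest of this section.

\subsection{Structure of the linearised operator}
A dot denotes a first variation. The variation of $\psi_j$ is harmonic, vanishes on the wall, and by \eqref{kin} equals $\dot q-W_j\dot\eta$ on the interface. We vary $u_j=(\psi_{j,y}-\dd\eta\,\dd\psi_j)|_{y=\eta}$ and use Laplace's equation. This gives the shape derivative formula (cf.\ \cite{La})
\begin{equation}\label{du}
\dot u_j=(-1)^j\mathcal G_j(\dot q-W_j\dot\eta)+\dd(Z_j\dot\eta).
\end{equation}
Varying $\mathcal N$, we get
\begin{equation}\label{dN}
\dot{\mathcal N}=\sum_j(-1)^j\rho_j\big[W_j(\dot u_j+\gamma_j\dot\eta)+Z_j(\dd\dot q-W_j\dd\dot\eta)\big].
\end{equation}

Let $\LL_n$ denote any operator of the form $\Op(w^2\mathsf a)+\e^{1/4}O_n$ with $\mathsf a\in S^n$. Such an operator is localised at the wave up to a small error. By \eqref{calc}, its product on either side with an operator in $\Op(S^{n'})+\e^{1/4}O_{n'}$ is of type $\LL_{n+n'}$.

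By \eqref{WZ}, Lemma \ref{app} and admissibility, multiplication by $\eta$, $W_j$ or $Z_j$ is of type $\e\LL_0$. Put $\alpha^J=\alpha(b,\zeta/J)$. Since $1/\mathsf m-\alpha^J\in\eta S^{-1}$, formula \eqref{Minv} gives $\mathcal M^{-1}=\Op(\alpha^J)+\e\LL_{-1}$. From \eqref{du} we have $\dot u=\mathcal M\dot q+\e\LL_1\dot\eta$, and so
\[
\dot q=\big(\Op(\alpha^J)+\e\LL_{-1}\big)\dot u+\e\LL_0\dot\eta .
\]
Thus $\dot u_j$ and $\dd\dot q$ both have the form $(\Op(S^0)+\e^{1/4}O_0)\dot u+\e\LL_1\dot\eta$. Inserting this in \eqref{dN}, we conclude that
\begin{equation}\label{Fp}
F'(U)=\Op\big(M(\alpha^J)\big)+\begin{pmatrix}\e\LL_0&\e\LL_{-1}\\ \e\LL_0+\e^2\LL_1&\e\LL_0\end{pmatrix}.
\end{equation}
The entry $\e^2\LL_1$ contains the Kelvin--Helmholtz term.

\subsection{Diagonalisation}
To balance the orders in \eqref{Fp}, let
\[
m=1+\nu\e\Lambda^{1/2},\qquad \mathcal D=\operatorname{diag}(m,\Lambda^{-1/2}).
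\]
Then $m\in\Op(S^{1/2})$, $m^{-1}\in\Op(S^0)$ and $\nu\e\Lambda^{1/2}m^{-1}=1-m^{-1}$. Therefore
\begin{align*}
m\LL_0m^{-1}&=\LL_0m^{-1}+\Lambda^{1/2}\LL_0\Lambda^{-1/2}(1-m^{-1})=\LL_0,\\
\e^2\Lambda^{-1/2}\LL_1m^{-1}&=\nu^{-1}\e\Lambda^{-1/2}\LL_1\Lambda^{-1/2}(1-m^{-1})=\nu^{-1}\e\LL_0,\\
m\Op(\alpha^J)\Lambda^{1/2}&=\Op(\alpha^J\jb\zeta^{1/2})+\nu\e O_0,\\
\Lambda^{-1/2}m^{-1}&=\Lambda^{-1/2}-\nu\e m^{-1}.
\end{align*}
The other entries are covered directly by \eqref{calc}, and we obtain
\[
\mathcal DF'(U)\mathcal D^{-1}=\Op\begin{pmatrix}0&\alpha^J\jb\zeta^{1/2}\\ g'\jb\zeta^{-1/2}&-\Gamma\alpha^J\end{pmatrix}+\nu\e O_0+\nu^{-1}\e\LL_0 .
\]
Here and below, symbols which depend on $z$ only through $b$ and $J$ have $z$-derivatives of size $K\e$. Their composition errors $K\e\delta O_0$ are included in $\e\LL_0$.

The matrix symbol has eigenvalues $s_\pm^J=s_\pm(b,\zeta/J)\in S^{-1/2}$. Let $\mathsf T$ be the matrix whose columns are the eigenvectors $(1,s_\pm^J/(\alpha^J\jb\zeta^{1/2}))^T$. Then $\mathsf T\in S^0$, and
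\[
|\det\mathsf T|^2=\frac{|4g'+\Gamma^2\alpha^J|}{|\alpha^J|\jb\zeta}\ge\frac1C .
\]
Hence $\mathcal T=\Op(\mathsf T)$ is invertible, with inverse $\Op(\mathsf T^{-1})+K\e\delta O_0$. It preserves real functions, because $\mathsf T$ is real for real $z$ and even in $\zeta$. Also $\mathcal T_t$ and $[\partial_z,\mathcal T]$ are of type $K\e O_0$. For the real unknown $V=\mathcal T^{-1}\mathcal D(JR)$, equation \eqref{lineq} becomes
\begin{equation}\label{V}
V_t+\partial_z\big[\Op(\mathsf d)+\nu\e O_0+\nu^{-1}\e\LL_0\big]V=K\e O_0V+\mathcal T^{-1}\mathcal D(Jf),
\end{equation}
where $\mathsf d=J^{-1}\operatorname{diag}(s_\pm^J-s_0)$. Moreover,
\begin{equation}\label{equiv}
C^{-1}\|R\|_{\sigma,-1}\le\|V\|_{\sigma,0}\le C\|R\|_{\sigma,1}.
\end{equation}

\subsection{Group velocities}
For real $z$ define the diagonal symbols
\[
\mathsf k=\operatorname{diag}\big(s_0-s_\pm(b,\zeta)\big),\qquad \mathsf c=\partial_\zeta(\zeta\mathsf k),\qquad \mathsf c_0(\zeta)=\mathsf c|_{z=0}.
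\]
The entries of $\mathsf c_0$ are the speeds at which linear wave packets fall behind the long wave. We claim that
\begin{equation}\label{group}
\mathsf c_0(\zeta)\ge C^{-1}\zeta^2\jb\zeta^{-2}.
\end{equation}
For $\zeta>0$ the function $\alpha$ decreases and $\zeta\alpha$ increases. Hence $-1\le\zeta\alpha_\zeta/\alpha\le0$. From \eqref{disp} we have $\alpha\,ds_\pm/d\alpha=s_\pm^2/(s_\pm-s_\mp)$, so
\[
\partial_\zeta(\zeta s_\pm)=s_\pm\Big(1+\frac{\zeta\alpha_\zeta}{\alpha}\,\frac{s_\pm}{s_\pm-s_\mp}\Big)
\]
lies between $0$ and $s_\pm$. Both entries of $\mathsf c_0$ are therefore at least $s_+(b,0)-s_+(b,\zeta)$, with $b=b(X_0)$. Now \eqref{group} follows, because $ds_+/d\alpha>0$, $\alpha$ is strictly decreasing in $|\zeta|$, and $\alpha=\alpha_1-\alpha_2\zeta^2+O(\zeta^4)$.

\subsection{The energy estimate}
Let $v(z)=V(z-i\sigma(t))$ for real $z$. A superscript $\sharp$ denotes restriction to this line. We write $(\cdot,\cdot)$, $\|\cdot\|$ and $\|\cdot\|_{1/2}$ for the $L^2$ product and the $L^2$ and $H^{1/2}$ norms on $\mathbb R$. Symbols on this line need only be smooth. Since $V$ is real, $\|v\|_{H^r}=\|V\|_{\sigma,r}$. Also $v_t=(V_t)^\sharp+\sigma_tDv$.

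We have $\hat v=e^{\sigma k}\hat V$ with $\sigma\ge\nu$. The part of $v$ with frequencies $k\le1$ therefore has $H^1$ norm at most $C'\|v\|$. If $\phi$ is bounded with its derivatives, the same bound holds for the negative frequencies of $\phi v$, as one sees by commuting $\phi$ with a smooth frequency cut-off. So, for every bounded Fourier multiplier $\mathsf a\ge0$,
\begin{equation}\label{pos}
(D\mathsf a\,\phi v,\phi v)\ge\|\mathsf a^{1/2}\phi v\|_{1/2}^2-C'\|v\|^2 .
\end{equation}

Taylor expansion in $b$ and $J$ gives
\begin{equation}\label{dsharp}
\mathsf d^\sharp=-\mathsf k+K\e\chi^\sharp\mathsf c+\e\sigma S^0+K^2\e^2S^0 .
\end{equation}
We use the weight $\Omega=1+\chi$, which satisfies $\frac15\le\Omega\le2$ and $\Omega'=w^2$. Put $\Theta=\delta|D|\Lambda^{-1}$. We split $\frac12\frac d{dt}(\Omega v,v)$ into four contributions.

\smallskip
\emph{(i) The shrinking of the strip.} We have $\re(\Omega Dv,v)=(D\Omega^{1/2}v,\Omega^{1/2}v)$. By \eqref{pos},
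\[
\sigma_t\re(\Omega Dv,v)\le-C^{-1}\lambda\e\sigma\|v\|_{1/2}^2+C'\e\|v\|^2 .
\]

\emph{(ii) The term $-\mathsf k$.} Since $\mathsf k_z\in\e S^0$, the operator $\Omega\partial_z\Op(\mathsf k)$ differs from $P=i\delta^{-1}\Op(\Omega\zeta\mathsf k)$ by $\e O_0$. We expand the adjoint to order $\delta^2$ and the composition to order $\delta$:
\begin{align*}
P+P^*&=\Op(-w^2\mathsf c+i\delta ww'\mathsf c_\zeta)+\e O_0,\\
w\Op(\mathsf c)w&=\Op(w^2\mathsf c-i\delta ww'\mathsf c_\zeta)+\e O_0 .
\end{align*}
Because $|z|w\le1$, we also have $w(\mathsf c-\mathsf c_0)\in\e S^0$. Thus $P+P^*=-w\Op(\mathsf c_0)w+\e O_0$. By \eqref{group},
\[
\re(\Omega\partial_z\Op(\mathsf k)v,v)\le-C^{-1}\|\Theta(wv)\|^2+C\e\|v\|^2 .
\]

\emph{(iii) The term $K\e\chi^\sharp\mathsf c$.} The symbol $(\re\chi^\sharp)\mathsf c$ is real. The symmetric part of $\Omega\partial_z\Op((\re\chi^\sharp)\mathsf c)$ is therefore bounded on $L^2$, and contributes at most $C'\e\|v\|^2$. For the imaginary part, define $\phi>0$ by
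\[
\sigma\phi^2=-\Omega\im\chi^\sharp=\Omega\int_0^\sigma\re\frac{1}{4+(z+iy)^2}\,dy .
\]
The ratios $\phi/w$ and $w/\phi$ are bounded with all derivatives, uniformly in $\sigma\le1$. The contribution of the imaginary part is
\[
-K\e\sigma\re\big(\Omega D\Op(\Omega^{-1}\phi^2\mathsf c)v,v\big).
\]
By \eqref{calc}, the operator here equals $\phi\Op(\mathsf c)D\phi+O_0$. As in (ii), $\phi(\mathsf c-\mathsf c_0)\in\e S^0$, so replacing $\mathsf c$ by $\mathsf c_0$ costs $C'\e^2\|v\|_{1/2}^2$. Also
\[
\|\Theta(wv)\|_{1/2}\le C\|\Theta(\phi v)\|_{1/2}+C\delta\|v\|_{1/2},
\]
as follows by commuting $w/\phi$ with $\delta D\Lambda^{-1}$. By \eqref{pos} and \eqref{group}, the whole term contributes at most
\[
-C^{-1}K\nu\e\|\Theta(wv)\|_{1/2}^2+C'\e^2\|v\|_{1/2}^2+C'\e\|v\|^2 .
\]

\emph{(iv) The remaining terms.} We use $|(\Omega\partial_zv_1,v_2)|\le C\|v_1\|_{1/2}\|v_2\|_{1/2}$. The function $w^\sharp/w$ is bounded with all derivatives. On the line, the first part of $\LL_0$ thus has the form $w\Op(S^0)w+\delta O_0$. The remaining terms of \eqref{V} and \eqref{dsharp} contribute at most
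\[
\big(C\e(\sigma+\nu)+C'\e^{5/4}\big)\|v\|_{1/2}^2+C\nu^{-1}\e\|wv\|_{1/2}^2+C'\e\|v\|^2+C\|f\|_{\sigma,1}\|v\| .
\]

\smallskip
We add (i)--(iv) and recall that $\nu\le\sigma$. With a constant $C_1\ge1$ independent of $\lambda$, $\nu$ and $K$, we obtain
\begin{multline}\label{energy}
\frac12\frac d{dt}(\Omega v,v)\le\e\Big[\Big(2C_1-\frac\lambda{C_1}\Big)\sigma+C'\e^{1/4}\Big]\|v\|_{1/2}^2+\int\Sigma(k)|\widehat{wv}|^2dk\\
+C'\e\|v\|^2+C\|f\|_{\sigma,1}\|v\|,
\end{multline}
where
\[
\Sigma(k)=\frac{C_1}{\nu}\e\jb k-\frac1{C_1}\,\frac{\e k^2}{1+\e k^2}\big(1+K\nu\e\jb k\big).
\]

We now choose the parameters in order. First take $\lambda=3C_1^2$, which fixes $\nu$. Then take $K=2C_1^2/\nu^2$. Finally take $\e$ small. The square bracket in \eqref{energy} is then negative. For $\e k^2\ge1$ we have $\Sigma\le0$ by the choice of $K$. For $\e k^2\le1$ we have
\[
\Sigma\le\e\Big(\frac{C_1}\nu\jb k-\frac{k^2}{2C_1}\Big)\le C'\e .
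\]
Hence
\[
\frac d{dt}(\Omega v,v)\le C'\e\|v\|^2+C\|f\|_{\sigma,1}\|v\| .
\]
Gronwall's inequality and \eqref{equiv} give the bound in Proposition \ref{lin}.

To construct the solution, add $n^{-1}V_{zz}$ to the right side of \eqref{V}. Then $e^{\sigma(t)|D|}V$ satisfies a linear heat equation perturbed by operators bounded from $H^1$ to $L^2$. It has a solution in $C([0,t_L];L^2)\cap L^2(0,t_L;H^1)$, for which the above computation is legitimate. The added term contributes at most $Cn^{-1}\|v\|^2$ to \eqref{energy}. A weak limit as $n\to\infty$ solves \eqref{V} and satisfies the bound. By the equation, it is continuous in time in every narrower strip. This proves Proposition \ref{lin}. \qed

\section{Proof of the main theorem}

Fix $\lambda$ and $K$ as above, and let $\sigma^{(n)}(t)=\frac12(1+2^{-n})\sigma_*e^{-\lambda\e t}$. We may assume that $\sigma_*$ was chosen so small that $R^{\rm in}$, expressed in $z$, has $H^p_{\sigma_*}$ norm at most $C\mathfrak e$.

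Start from the function $U_0$ of Lemma \ref{app} and put $U_{n+1}=U_n+R_n$. Here $R_n$ is given by Proposition \ref{lin} with $U=U_n$, $f=-\Res(U_n)$ and $\sigma=\sigma^{(n)}$. The initial values are $R_0(0)=\UK(0)+R^{\rm in}-U_0(0)$ and $R_n(0)=0$ for $n\ge1$. Then
\[
\Res(U_{n+1})=J^{-1}\partial_z\big[F(U_n+R_n)-F(U_n)-F'(U_n)R_n\big].
\]

Let $r_n=\sup_t\|R_n\|_{\sigma^{(n+1)},p}$. Note that $\sigma^{(n)}-\sigma^{(n+1)}\ge2^{-n-1}\nu$. As long as the iterates are admissible, Lemma \ref{app}, Proposition \ref{lin}, \eqref{cauchy} and \eqref{quad} give
\[
r_0\le C'\mathfrak e,\qquad r_{n+1}\le C'2^{n(p+1)}\e^{-1}r_n^2 .
\]
Since $\mathfrak e\le C\e^{3/2}$, we have $C'2^{p+1}\e^{-1}r_0\le1$ for small $\e$. Induction yields $r_n\le2^{-n(p+1)}r_0$, and hence
\[
\|U_n-\UK\|_{\sigma^{(n)},p}\le C\mathfrak e+2r_0\le\tfrac12\e^{5/4}.
\]
All iterates are therefore admissible.

The sequence $U_n$ converges in $C([0,t_L];H^p_\nu)$, and its residuals tend to zero. The limit $U$ solves \eqref{res}, has the prescribed initial value, and satisfies $\|U-\UK\|_{\nu,p}\le C'\mathfrak e$. The equation shows that $U$ is $C^1$ in time with values in $H^1_\nu$. Returning from $z$ to $x$, by the composition bound used in Lemma \ref{app}, we obtain \eqref{err} with $\sigma_1$ a small multiple of $\nu$.

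For uniqueness, suppose that a second solution agrees with $U$ at some time. For a short time afterwards, all convex combinations of the two lie within $\e^{5/4}$ of $\UK$ in a narrow strip. Their difference $R$ solves \eqref{lineq} with $f=0$ and with $F'$ averaged over the segment joining them. By Section 5.2, $\tilde V=\mathcal D(JR)$ then satisfies $\tilde V_t+\partial_zO_0\tilde V=0$. If $\sigma(t)$ decreases at a sufficiently large constant rate, $\|e^{\sigma(t)\jb D}\tilde V\|$ is non-increasing. Thus $R=0$ for a short time, and by continuation on all of $[0,t_L]$. \qed

\section{Fission of solitons at a step-like bottom}

Since $L$ is arbitrary in Theorem \ref{main}, the long-distance behaviour of \eqref{kdv} carries over to the full system. Consider
\[
b(X)=\frac{b_-+b_+}2+\frac{b_+-b_-}2\tanh\frac{X-1}{\varrho},\qquad b_\pm>0,
\]
and assume (H). Let $a_\pm$ and $I_\pm$ be the values of $a$ and $I$ at the depths $b_\pm$, and suppose that $a_+a_->0$. We take the incident soliton
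\[
A_0=\frac{12k_*^2}{a_-I_-}\sech^2k_*\theta,\qquad k_*>0,
\]
and $R^{\rm in}=0$. Define $n>0$ by
\begin{equation}\label{law}
\frac{n(n+1)}2=\frac{a_+}{a_-},\qquad a=\frac{\alpha_1^{3/2}\,c\,\Pi}{\alpha_2\,s^2\,\Delta^{1/2}} .
\end{equation}
Put $N=\lceil n\rceil$ and $k_i=(n-i)k_*$ for $0\le i<N$.

\begin{cor}
Fix $0<v_0<4k_{N-1}^2$ and write $\tau=\tau(L)$. There are constants $\theta_i$ such that the solution of \eqref{full} satisfies
\begin{multline*}
\lim_{L\to\infty}\limsup_{\varrho\to0}\limsup_{\e\to0}\ \sup_{\theta\ge v_0\tau}\Big|\frac{\eta(x,t_L)}\e\\
-\sum_{i=0}^{N-1}\frac{12k_i^2}{a_+I_+}\sech^2k_i(\theta-4k_i^2\tau-\theta_i)\Big|=0 .
\end{multline*}
\end{cor}

\begin{proof}
By Theorem \ref{main}, $\e^{-1}\eta(x,t_L)-A(L,\theta)$ tends to zero uniformly as $\e\to0$.

As $\varrho\to0$, the coefficient $a(\tau)$ converges in $L^1_{\rm loc}$ to a step function $a^0$ with values $a_\pm$. Let $E^0$ solve \eqref{E} with coefficient $a^0$ and initial value $I_-A_0$. On bounded intervals of $\tau$ the $L^2$ estimate for the difference is
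\[
\frac d{d\tau}\|E-E^0\|\le C\|E-E^0\|+C|a-a^0|,
\]
with $C$ independent of $\varrho$. Hence $E\to E^0$ in $L^2$. The $H^1$ bound in Appendix B depends on $a$ only through its supremum and total variation. The convergence is therefore uniform in $\theta$.

Before the step, $E^0$ is a soliton. After the step, $a_+E^0/6$ solves the standard KdV equation, starting from a translate of $n(n+1)k_*^2\sech^2k_*\theta$. The associated Schr\"odinger operator has exactly the eigenvalues $-k_i^2$ \cite{Fl}. A KdV solution with Schwartz data converges, uniformly on $\theta\ge v_0\tau$, to the sum of the solitons $2k_i^2\sech^2k_i(\theta-4k_i^2\tau-\theta_i)$ attached to its eigenvalues \cite{ES}. This proves the claim.
\end{proof}

For $\gamma_0=\gamma_1=\kappa=\omega=0$, formula \eqref{law} reduces to the formal laws of \cite{Jo,DR}. With vorticity, it differs from the estimate used in \cite{IMT} by the factor $I_-/I_+$. The number of solitons is $\lceil n\rceil$. In particular, the value $2.14$ obtained for the irrotational example of \cite{IMT} corresponds to three solitons.

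\section{Conclusions}

The variable-coefficient KdV equation \eqref{kdv} describes exact solutions of the two-layer system \eqref{full} over any fixed distance on the KdV scale. This holds without surface tension and for depth changes of order one. The shear inside the wave acts on short disturbances only while the wave overtakes them. A difference of order $\e$ between the widths of analyticity ahead of and behind the wave is enough to compensate for it.

The theorem requires analytic data and an analytic bottom, and its constants depend on $L$. It does not cover the larger amplitudes, of order $\delta$, for which \cite{IMT,CI} derive a KdV--mKdV equation. When the current vanishes near an uneven bed but not just below the interface, the theorem concerns the system described in Remark \ref{model}. The vorticity dynamics of the deep transition layer is not included in that system.

\appendix
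\section{Dirichlet--Neumann operators for variable bottom}

We prove Lemma \ref{dn} for $\mathcal G[h,\eta]$, where $h=h_0$ or $h=h_1$. Put $H=h+\eta$, $Y=(y+h)/H$ and $\mathsf b=H/J$. The $z$-derivative at fixed $y$ becomes $\tilde\partial=\partial_z+\beta\partial_Y$, with $\beta=(h_z-YH_z)/H$. After multiplication by $J^2$, Laplace's equation reads $\mathcal P\psi=0$ for $0<Y<1$, where
\[
\mathcal P=\mathsf b^{-2}\partial_Y^2+\e J\tilde\partial J^{-1}\tilde\partial=\mathcal P_0+\mu\e\mathcal P_1,\qquad \mathcal P_0=\mathsf b^{-2}\partial_Y^2+\e\partial_z^2 .
\]
The functions $h_z$, $H_z$, $J_z$ and their derivatives are $O(\mu)$, and so is $\im\mathsf b$. Thus $\mathcal P_1$ is a combination of $\partial_z\partial_Y$, $\partial_Y^2$, $\partial_z$ and $\partial_Y$ with bounded coefficients. Also
\begin{equation}\label{trace}
\mathcal G[h,\eta]f=\big[H^{-1}\psi_Y-\e J^{-2}\eta_z(f_z+\beta\psi_Y)\big]_{Y=1}.
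\end{equation}

Let $\mathcal H$ be the Hilbert space with norm $\|\Lambda^lf\|_{\sigma,r}$. In this appendix, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(0,1;\mathcal H)$. Let $\mathcal X$ be the space of functions which vanish at $Y=0,1$, with norm $\sum_{i=0}^2\|\Lambda^{2-i}\partial_Y^i\psi\|$.

On the lines $\im z=\pm\sigma$, conjugation by $\Lambda^l\jb D^r$ changes the operator $\mathsf b^{-2}$ by $O(\mu)$ in $L^2$. Hence, for $\psi\in\mathcal X$ and small $\mu$,
\[
\re(\mathcal P_0\psi,\psi_{YY})\ge C^{-1}\|\psi_{YY}\|^2+\e\|\psi_{zY}\|^2 .
\]
The equation then bounds $\e\psi_{zz}$, and Poincar\'e's inequality gives $\|\psi\|_{\mathcal X}\le C\|\mathcal P_0\psi\|$. The same estimate holds along the segment joining $\mathsf b^{-2}$ to $1$. By the method of continuity, $\mathcal P_0:\mathcal X\to L^2(0,1;\mathcal H)$ is invertible. The perturbation $\mu\e\mathcal P_1$ has norm $O(\mu\delta)$. So $\mathcal P$ has a uniformly bounded inverse, which is holomorphic in $\eta$.

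As an approximate solution we take
\[
\psi^0=\Op(\Psi)f,\qquad \Psi=\frac{\sinh(Y\mathsf b\zeta)}{\sinh(\mathsf b\zeta)} .
\]
It has the correct boundary values. We have
\[
|\partial_\zeta^n\partial_Y^i\Psi|\le C\jb\zeta^{i-n}e^{-(1-Y)|\zeta|/C},
\]
and $z$-derivatives obey the same bound with an extra factor $\mu$. Thus $\partial_Y^i\Psi$ is a symbol of order $i-\frac12$ with values in the Hilbert space $L^2(0,1)$, and the first bound in \eqref{calc} applies to it. Since $\mathsf b^{-2}\Psi_{YY}=\zeta^2\Psi$,
\[
\mathcal P\psi^0=2\e\Op(\Psi_z)f_z+\e\Op(\Psi_{zz})f+\mu\e\mathcal P_1\psi^0 .
\]
Using $\Lambda\le\jb D$, we deduce that
\[
\|\psi-\psi^0\|_{\mathcal X}\le C\|\mathcal P\psi^0\|\le C\mu\e\|\Lambda^{1/2}\jb Df\|_{\mathcal H}.
\]
The trace inequality $\|\Lambda^{1/2}\phi|_{Y=1}\|_{\mathcal H}\le C(\|\Lambda\phi\|+\|\phi_Y\|)$, applied to $\phi=(\psi-\psi^0)_Y$, gives
\[
(\psi-\psi^0)_Y|_{Y=1}=\mu\e\,O_0\jb Df .
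\]
Finally, $H^{-1}\Psi_Y|_{Y=1}=(\zeta/J)\coth(H\zeta/J)$, and the second term of \eqref{trace} is also of the form $\mu\e O_0\jb Df$. This proves \eqref{G}. \qed

\section{Analytic solutions of the KdV equation with variable coefficients}

We adapt standard arguments to \eqref{E}, where $a(\tau)$ is smooth. Here $\|\cdot\|$ is the $L^2$ norm in $\theta$. The energy method gives a local solution in the Schwartz class, which continues as long as its $H^2$ norm is bounded \cite{Ka}. The $L^2$ norm is conserved. The functionals
\[
\mathcal I_1=\int\Big(E_\theta^2-\frac a3E^3\Big)d\theta,\qquad \mathcal I_2=\int\Big(E_{\theta\theta}^2-\frac{5a}3EE_\theta^2+\frac{5a^2}{36}E^4\Big)d\theta
\]
are conserved when $a$ is constant. In general, therefore, $d\mathcal I_j/d\tau=a_\tau\,\partial\mathcal I_j/\partial a$. Since $|\int E^3|\le\|E\|^{5/2}\|E_\theta\|^{1/2}$, the first identity bounds the $H^1$ norm in terms of the initial data, $\sup|a|$ and $\int|a_\tau|\,d\tau$. The second identity then bounds the $H^2$ norm. The solution is thus global.

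For analyticity we follow \cite{KM,LO}. Let $\mathsf w(k)=e^{\sigma\jb k}\jb k^3$ with $\sigma=\sigma(\tau)$, and let $y=\|\mathsf wE\|$. Considering separately $|k-k'|\le|k'|$ and $|k-k'|\ge|k'|$, we find
\begin{multline*}
|\mathsf w(k)-\mathsf w(k')|\,|k'|\le C|k-k'|e^{\sigma\jb{k-k'}}(1+\sigma|k'|)\mathsf w(k')\\
+C|k'|e^{\sigma\jb{k'}}\mathsf w(k-k').
\end{multline*}
The inequality $e^\xi\le1+\xi e^\xi$ gives $\|ke^{\sigma\jb k}\hat E\|_{L^1}\le C\|E\|_{H^2}+C\sigma y$. We commute $\mathsf w$ with $E\partial_\theta$ and apply Young's inequality. On $[0,\tau(L)]$ this yields
\[
\tfrac12(y^2)_\tau\le Cy^2+(\sigma_\tau+C\sigma y)\|\mathsf wE\|_{H^{1/2}}^2 .
\]
Choose $\sigma=\frac12\sigma_0e^{-\lambda'\tau}$ with $\lambda'>Cy(0)e^{C\tau(L)}$. A continuity argument gives $y\le y(0)e^{C\tau}$. The computation is justified by carrying it out for the Fourier--Galerkin approximations, which converge to $E$ in $H^2$. Hence $E$ is bounded in $H^0_{3\sigma'}$ on $[0,\tau(L)]$ for some $\sigma'>0$.

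Finally, $n$ integrations by parts give
\[
\int e^{\pm2\sigma'k}|\partial_k^n\hat f|^2dk\le C\|\jb\theta^{2n}f\|\,\|f\|_{2\sigma',0}.
\]
We apply this to the $\theta$-derivatives of $E$, and express the $X$-derivatives through the equation. It follows that $\theta^n\partial_X^i\partial_\theta^lA$ is bounded in $H^0_{\sigma'}$ on $[0,L]$ for all $n,i,l$. This is the property used in Lemma \ref{app}.

\begin{thebibliography}{99}
\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, Cauchy theory for the water waves system in an analytic framework, arXiv:2007.08329.
\bibitem{BLS} J. L. Bona, D. Lannes and J.-C. Saut, Asymptotic models for internal waves, J. Math. Pures Appl. 89 (2008).
\bibitem{CV} R. Camassa and C. Viotti, On the response of large-amplitude internal waves to upstream disturbances, J. Fluid Mech. 702 (2012).
\bibitem{CCFG} \'A. Castro, D. C\'ordoba, C. Fefferman and F. Gancedo, Breakdown of smoothness for the Muskat problem, Arch. Ration. Mech. Anal. 208 (2013).
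\bibitem{Ch} F. Chazel, On the Korteweg--de Vries approximation for uneven bottoms, arXiv:0712.3187.
\bibitem{Cr} W. Craig, An existence theory for water waves and the Boussinesq and Korteweg--de Vries scaling limits, Comm. Partial Differential Equations 10 (1985).
\bibitem{CI} C. T. Curtin and R. I. Ivanov, Long interfacial internal waves with currents: current profiles with quadratic depth-dependence, arXiv:2609.10820.
\bibitem{DR} V. D. Djordjevi\'c and L. G. Redekopp, The fission and disintegration of internal solitary waves moving over two-dimensional topography, J. Phys. Oceanogr. 8 (1978).
\bibitem{Du} V. Duch\^ene, Boussinesq/Boussinesq systems for internal waves with a free surface, and the KdV approximation, arXiv:1007.3116.
\bibitem{DI} V. Duch\^ene and T. Iguchi, A mathematical analysis of the Kakinuma model for interfacial gravity waves. Part II, arXiv:2212.07117.
\bibitem{ES} W. Eckhaus and P. Schuur, The emergence of solitons of the Korteweg--de Vries equation from arbitrary initial conditions, Math. Methods Appl. Sci. 5 (1983).
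\bibitem{FLG} L. Fan, R. Liu and H. Gao, Hamiltonian model for coupled surface and internal waves over currents and uneven bottom, arXiv:2206.09497.
\bibitem{Fl} S. Fl\"ugge, Practical Quantum Mechanics, Springer, 1971.
\bibitem{Gr} R. Grimshaw, Evolution equations for long, nonlinear internal waves in stratified shear flows, Stud. Appl. Math. 65 (1981).
\bibitem{ITT} T. Iguchi, N. Tanaka and A. Tani, On the two-phase free boundary problem for two-dimensional water waves, Math. Ann. 309 (1997).
\bibitem{Is} S. Israwi, Variable depth KdV equations and generalizations to more nonlinear regimes, ESAIM Math. Model. Numer. Anal. 44 (2010).
\bibitem{II} R. Ivanov and L. Ivanova, Modelling intermediate internal waves with currents and variable bottom, arXiv:2506.10123.
\bibitem{IMT} R. I. Ivanov, C. I. Martin and M. D. Todorov, Hamiltonian approach to modelling interfacial internal waves over variable bottom, arXiv:2203.02590.
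\bibitem{Jo} R. S. Johnson, On the development of a solitary wave moving over an uneven bottom, Proc. Cambridge Philos. Soc. 73 (1973).
\bibitem{KL} V. Kamotski and G. Lebeau, On 2D Rayleigh--Taylor instabilities, Asymptot. Anal. 42 (2005).
\bibitem{KN} T. Kano and T. Nishida, A mathematical justification for Korteweg--de Vries equation and Boussinesq equation of water surface waves, Osaka J. Math. 23 (1986).
\bibitem{Ka} T. Kato, On the Cauchy problem for the (generalized) Korteweg--de Vries equation, Adv. Math. Suppl. Stud. 8, Academic Press, 1983.
\bibitem{KM} T. Kato and K. Masuda, Nonlinear evolution equations and analyticity I, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986).
\bibitem{La} D. Lannes, A stability criterion for two-fluid interfaces and applications, Arch. Ration. Mech. Anal. 208 (2013); arXiv:1005.4565.
\bibitem{LO} C. D. Levermore and M. Oliver, Analyticity of solutions for a generalized Euler equation, J. Differential Equations 133 (1997).
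\bibitem{Ni} L. Nirenberg, An abstract form of the nonlinear Cauchy--Kowalewski theorem, J. Differential Geom. 6 (1972).
\bibitem{SW} G. Schneider and C. E. Wayne, The long-wave limit for the water wave problem I. The case of zero surface tension, Comm. Pure Appl. Math. 53 (2000).
\bibitem{SSBF} C. Sulem, P.-L. Sulem, C. Bardos and U. Frisch, Finite time analyticity for the two and three dimensional Kelvin--Helmholtz instability, Comm. Math. Phys. 80 (1981).
\bibitem{Zw} M. Zworski, Semiclassical Analysis, American Mathematical Society, 2012.
\end{thebibliography}
\end{document}
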